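\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{An automorphic Lie algebra symmetry of the eight-vertex model\\ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the symmetry algebra of the eight-vertex model at roots of unity, answering a question of Fabricius and McCoy. It is an automorphic Lie algebra on an isogenous complex torus, isomorphic to $\slt\otimes\CC[\wp,\wp']$. We construct its action on chains of any even length, for all moduli outside a discrete set, and show that the highest weights are governed by an elliptic Drinfeld polynomial. For generic inhomogeneities every degenerate multiplet is irreducible, and we count the multiplets of each size.
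\end{abstract}

\section{Introduction}

The transfer matrices of the six- and eight-vertex models become highly degenerate when the crossing parameter is a torsion point. Baxter noticed some of these degeneracies in 1973 \cite{Bax73}. For the six-vertex model, Deguchi, Fabricius and McCoy \cite{DFM} traced them to an action of the loop algebra $\slt\otimes\CC[z,z^{-1}]$ on certain spin sectors, and Deguchi \cite{Deg07} determined the highest weights of regular Bethe vectors. More recent work on this case includes \cite{Miao,VMY,HGP}.

The eight-vertex model has no conserved spin component, and less is known about it. Deguchi \cite{Deg02} constructed degenerate eigenvectors and found a theta function that behaves like a Drinfeld polynomial. Fabricius and McCoy \cite{FM03} obtained multiplets of size $2^n$ from properties of Baxter's $Q$-matrix of 1972, some of which were observed numerically. In \cite[Section V]{FM04} they asked for the symmetry algebra behind these multiplets. They predicted that it has a highest weight theory, with evaluation parameters given by the zeros of an elliptic Drinfeld polynomial. They later found an operator which creates degenerate states \cite{FM06}, but did not connect it with an algebra. To our knowledge the problem has remained open.

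We solve it using an idea of Knibbeler, Lombardo and Oelen \cite{KLO}. An \emph{automorphic Lie algebra} consists of the meromorphic maps from a Riemann surface to a Lie algebra that are equivariant under a finite group. On a complex torus, these authors find normal forms by conjugating a constant Cartan element $h$ with an \emph{intertwiner}, a matrix whose columns are equivariant vectors. We apply the same recipe to the spin chain. The intertwiner is now Baxter's vertex--face transformation, and $h$ is twice the winding number of a closed path of heights.

To state the results, let $\Lambda=\ZZ+\ZZ\tau$, with $\tau$ in the upper half plane $\mathbb H$, and let $\theta$ be the odd Jacobi theta function with zero set $\Lambda$. Fix
\[
\eta=p/\ell,\qquad \gcd(p,\ell)=1,\quad \ell\geq2.
\]
Any nonzero torsion point can be brought to this form by a modular transformation. Let $N$ be \emph{even}, and let $T(u)$ be the eight-vertex transfer matrix on $V=(\CC^2)^{\otimes N}$ with crossing parameter $\eta$ and inhomogeneities $z=(z_1,\dots,z_N)$, as defined in Section \ref{sec:def}. For the \emph{homogeneous} chain $z=0$, the logarithmic derivative of $T$ at $0$ is the XYZ Hamiltonian.

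Put $\Lambda'=\Lambda+\ZZ\eta$, and write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices. Let $\A_v$ be the Lie algebra of meromorphic maps $Y:\CC\to\slt$, with poles only in $v+\Lambda'$, such that
\begin{equation}\label{eq:equiv}
Y(u+1/\ell)=\sigma_3Y(u)\sigma_3,\qquad Y(u+\tau)=\sigma_1Y(u)\sigma_1 .
\end{equation}
It is an automorphic Lie algebra on $\CC/2\Lambda'$ with symmetry group $C_2\times C_2$. Our construction needs one explicit determinant not to vanish identically. We then call the chain \emph{regular} (Definition \ref{def:regular}).

\begin{Theorem}\label{thm:A}
The homogeneous chain is regular for all $\tau$ outside a discrete subset of $\mathbb H$. For every regular chain and generic $v$, formula \eqref{eq:rho} defines a representation $\rho$ of $\A_v$ on $V$ such that
\begin{equation}\label{eq:comm}
T(u)\rho(Y)=\rho(\sigma_3^pY\sigma_3^p)\,T(u).
\end{equation}
In particular $\rho(\A_v)$ commutes with all products $T(u)T(u')$ and, when $z=0$, with the XYZ Hamiltonian.
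\end{Theorem}

If $t(u)$ is a joint eigenvalue of the $T(u)$, its \emph{multiplet} $V_t$ is the sum of the generalised eigenspaces of $t$ and $-t$. By \eqref{eq:comm} it is a submodule of $V$. Let $\Delta(u)=\prod_i\theta(u-z_i)$ and consider Baxter's equation
\begin{equation}\label{eq:TQ}
t(u-\eta)Q(u)=\Delta(u)Q(u-\eta)+\Delta(u-\eta)Q(u+\eta).
\end{equation}
A solution $Q(u)=e^{\pi i\mu u}\prod_{j=1}^r\theta(u-u_j)$, $\mu\in\ZZ$, is \emph{reduced} if it does not vanish on a whole coset of $\Lambda'$, that is, if it has no complete string of roots. The function proposed in \cite{Deg02,FM04} as an elliptic Drinfeld polynomial is
\begin{equation}\label{eq:P}
P(u)=\sum_{j=0}^{\ell-1}\frac{\Delta(u-j\eta)}{Q(u-j\eta)\,Q(u-j\eta+\eta)} .
\end{equation}
We write $\CC^2(a)$ for the module on which $Y$ acts by the matrix $Y(a)$.

\begin{Theorem}\label{thm:B}
Let $t$ be an eigenvalue of a regular chain. For $t$ or for $-t$, equation \eqref{eq:TQ} has a reduced solution $Q$. The number $n=(N-2r)/\ell$ is a nonnegative even integer, and $P$ is a nonzero entire function with $n$ zeros $a_1,\dots,a_n$ modulo $\Lambda'$. The zeros of $Q$ and of $P$ are determined by $t$. Every composition factor of $V_t$ has the form
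\[
\bigotimes_a\operatorname{Sym}^{\lambda_a}\CC^2(a),\qquad \operatorname{ord}_aP-\lambda_a\in2\ZZ_{\geq0},
\]
where $a$ runs over the distinct zeros. If these are simple, then every composition factor is $\CC^2(a_1)\otimes\dots\otimes\CC^2(a_n)$, and $2^n$ divides $\dim V_t$.
\end{Theorem}

The third theorem says that $\A_v$ accounts for all the degeneracy of a generic chain.

\begin{Theorem}\label{thm:C}
Let $\tau$ lie outside a discrete set, and $z$ outside a proper analytic subset of $\CC^N$. Then every $P$ has simple zeros, and every multiplet is irreducible:
$V_t\cong\CC^2(a_1)\otimes\dots\otimes\CC^2(a_n)$.
The number of multiplets with $n=2k>0$ is
\[
d_k=\ell\sum_{m\geq k}(-1)^{m-k}\frac{2m}{m+k}\binom{m+k}{2k}\binom{N}{N/2+m\ell},
\]
and the number of singlets is $d_0=2^N-\sum_{k>0}4^kd_k$.
\end{Theorem}

Some values are listed in Table \ref{table}. Passing to the limit gives a statement with no exceptional parameters.

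\begin{Corollary}\label{cor}
For every $\tau$, the characteristic polynomial of the XYZ Hamiltonian factors as $\prod_{k\geq0}\chi_k^{4^k}$, with $\deg\chi_k=d_k$.
\end{Corollary}

\begin{table}[h]
\centering
\begin{tabular}{cc|ccc}
$\ell$&$N$&dimension $1$&dimension $4$&dimension $16$\\ \hline
2&8&32&48&2\\
3&8&160&24&0\\
3&12&1456&648&3
\end{tabular}
\caption{Number of multiplets of each dimension in a generic chain.}\label{table}
\end{table}

Besides \cite{KLO}, we draw on several earlier ideas. The path vectors, their $TQ$ relation and the interchange of spectral parameters are Baxter's \cite{Bax73}. The difference operators are Sklyanin's \cite{Skl}, in the factorised form of \cite{Has}, and fusion goes back to \cite{KRS}. For the six-vertex model, transfer matrices with cyclic auxiliary spaces were introduced in \cite{BS} and related to symmetries in \cite{Kor,Miao}; see also \cite{VMY}. The idea that non-commuting $U(1)$ charges generate a hidden Onsager symmetry appears in \cite{VOF}.

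\section{Definitions, notations and a first example}\label{sec:def}

Let $\theta_k(u)=\theta_k(u|\tau)$, $k=1,\dots,4$, be the Jacobi theta functions, normalised so that $\theta=\theta_1$ satisfies $\theta(u+1)=-\theta(u)$. The vector
\[
\phi(y)=\big(\theta_3(y|2\tau),\,\theta_2(y|2\tau)\big)^T
\]
is even and nowhere zero, and
\begin{equation}\label{eq:phi}
\phi(y\pm1)=\sigma_3\phi(y),\qquad \phi(y\pm\tau)=e^{-\pi i(\pm y+\tau/2)}\sigma_1\phi(y).
\end{equation}
Define bilinear forms on $\CC^2$ by $B_{1,2}(a,b)=a_1b_2\mp a_2b_1$ and $B_{3,4}(a,b)=a_1b_1\pm a_2b_2$, and put $\omega=B_1$. The classical product formulas read
\begin{equation}\label{eq:B}
B_k\big(\phi(x+y),\phi(x-y)\big)=\theta_k(x)\theta_k(y).
\end{equation}

Baxter's matrix $R(u)\in\operatorname{End}(\CC^2\otimes\CC^2)$ is determined by
\[
B_k\circ R(u)=r_k(u)B_k,\qquad r_k(u)=\theta(u+\eta)\frac{\theta_k((u-\eta)/2)}{\theta_k((u+\eta)/2)} .
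\]
In terms of the Boltzmann weights, $(r_1,r_2,r_3,r_4)=(b-c,b+c,a+d,a-d)$. This matrix is entire and satisfies the Yang--Baxter equation \cite{Bax72}, so the transfer matrices
\[
T(u)=\tr_0M(u),\qquad M(u)=R_{0N}(u-z_N)\cdots R_{01}(u-z_1),
\]
commute. With $F$ the flip of the two factors, we have the standard identities $R(0)=\theta(\eta)F$, $R(-\eta)=\theta(\eta)(F-1)$ and
\begin{equation}\label{eq:qdet}
(1-F_{12})R_{02}(u-\eta)R_{01}(u)=\theta(u-\eta)\theta(u+\eta)(1-F_{12}).
\end{equation}

Let $\vartheta_k$, $\vartheta$ and $\xi$ be obtained from $\theta_k$, $\theta$ and $\phi$ by the substitution $(u,\tau)\mapsto(\ell u,\ell\tau)$. They play the same role for the lattice $\Lambda'$. Note that $\xi(y\pm\eta)=\sigma_3^p\xi(y)$, and that $\vartheta(u)$ is a constant multiple of $\prod_{j=0}^{\ell-1}\theta(u+j\eta)$.

\begin{Example}[An intertwiner on the isogenous torus]
For $x\notin\Lambda'$, let $\Phi(u)$ be the matrix with columns $\xi(x+v-u)$ and $\xi(x-v+u)$. Its determinant is $\vartheta(x)\vartheta(v-u)$. By \eqref{eq:phi},
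\[
H_{v,x}(u)=\Phi(u)\sigma_3\Phi(u)^{-1}
\]
belongs to $\A_v$. Put $c_k=\vartheta_k/\vartheta$ and $(s_2,s_3,s_4)=(\sigma_3,-i\sigma_2,-\sigma_1)$. Then \eqref{eq:B} gives
\begin{equation}\label{eq:Hcl}
H_{v,x}=\sum_{k=2}^4c_k(x)Y_k,\qquad Y_k(u)=c_k(v-u)s_k .
\end{equation}
The functions $c_2,c_3,c_4$ form a basis of the odd $2\Lambda'$-periodic functions whose only singularities are simple poles in $\Lambda'$.
\end{Example}

\section{Modules and relations for $\A_v$}

We use the following normal form.

\begin{Theorem}[{\cite[Section 6.2]{KLO}}]
Pointwise application of a holomorphic $\operatorname{Aut}(\slt)$-valued intertwiner gives an isomorphism $\slt\otimes\CC[\wp,\wp']\to\A_v$, where $\wp=\wp_{\Lambda'}(u-v)$.
\end{Theorem}

Every ideal of this current algebra is $\slt\otimes I$ for an ideal $I$ of $\CC[\wp,\wp']$. Hence the kernel of a finite dimensional representation $\rho$ consists of the maps that vanish to prescribed orders at finitely many points $a$ modulo $\Lambda'$. We call these points the \emph{support} of $\rho$. All jets at these points are attained in $\A_v$, and also in $\A_w$ if $w$ is not in the support. Thus $\rho$ extends to every meromorphic solution of \eqref{eq:equiv} that is regular on the support, and $\rho(\A_w)=\rho(\A_v)$. The radical of this image consists of the images of the maps that vanish on the support. It acts nilpotently, because the algebra is perfect. The finite dimensional irreducible modules are therefore
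\[
S_\lambda=\bigotimes_a\operatorname{Sym}^{\lambda_a}\CC^2(a).
\]

The algebra $\A_v$ also occurs as the prolongation algebra of the Landau--Lifshitz equation, see \cite{LO}. The next lemma is a form of the presentation found by Roelofs and Martini \cite{RM}.

\begin{Lemma}\label{lem:pres}
Let $X_2,X_3,X_4$ be elements of a Lie algebra, and put $X(x)=\sum c_k(x)X_k$. If
\begin{equation}\label{eq:rel}
[X(x),[X(x),X'(x)]]=4X'(x)\quad\text{for all }x\notin\Lambda',
\end{equation}
then $Y_k\mapsto X_k$ extends uniquely to a homomorphism on $\A_v$. The $Y_k$ generate $\A_v$.
\end{Lemma}

\begin{proof}
Let $\mathfrak F$ be the Lie algebra presented by \eqref{eq:rel}, filtered by bracket length. Since $H_{v,x}^2=1$, the matrix $H_{v,x}$ anticommutes with its $x$-derivative and so satisfies \eqref{eq:rel}. This gives a map $\mathfrak F\to\A_v$. Filter $\A_v$ by pole order. It has no nonzero holomorphic elements, and the residues of the $Y_k$ span $\slt$. Hence $\operatorname{gr}\A_v=\zeta\slt[\zeta]$, and $\operatorname{gr}\mathfrak F\to\operatorname{gr}\A_v$ is onto.

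By the Garland--Lepowsky theorem \cite{GL}, $H_2(\zeta\slt[\zeta])$ is five dimensional and lies in degree three. So $\zeta\slt[\zeta]$ is the free Lie algebra on the space $\slt$ modulo an irreducible five dimensional $SL_2$-module of cubic relations. The residue $e(x)$ of $H_{v,x}$ is nilpotent with image $\CC\xi(x)$, and for generic $x$ the vectors $e(x),e'(x)$ span the Borel subalgebra containing $e(x)$. The leading terms $[e(x),[e(x),e'(x)]]$ of \eqref{eq:rel} therefore span a nonzero $SL_2$-submodule of the cubic relations, hence all of them. Thus $\operatorname{gr}\mathfrak F\cong\operatorname{gr}\A_v$ and $\mathfrak F\cong\A_v$.
\end{proof}

\section{Functional aspects of the vertex--face intertwiner}

\begin{Lemma}[Baxter \cite{Bax73}]\label{lem:VF}
Let $|\eps,\delta;v_1,v_2\rangle=\phi(x+\eps v_1)\otimes\phi(x+\eps\eta+\delta v_2)$ for $\eps,\delta=\pm1$, and let $u=v_2-v_1$. Then
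\begin{align*}
FR(u)|\eps,\eps;v_1,v_2\rangle&=\theta(u+\eta)|\eps,\eps;v_2,v_1\rangle,\\
FR(u)|\eps,-\eps;v_1,v_2\rangle&=\frac{\theta(\eta)\theta(x-\eps u)}{\theta(x)}|\eps,-\eps;v_2,v_1\rangle+\frac{\theta(u)\theta(x+\eps\eta)}{\theta(x)}|{-\eps},\eps;v_2,v_1\rangle .
\end{align*}
\end{Lemma}

\begin{proof}
Apply $B_k$ and use \eqref{eq:B}. The first line becomes the definition of $r_k$. The second, multiplied by $\theta(x)$, becomes an identity between theta functions of order two in $x$ with equal multipliers. It holds at $x=\eps u$ and at $x=-\eps\eta$, which suffices.
\end{proof}

A \emph{path} is a sequence $\gamma=(x_0,\dots,x_N)$ in $\CC\setminus\Lambda'$ with $x_i=x_{i-1}+\eps_i\eta$, $\eps_i=\pm1$. We attach to it a vector and a covector on $V$,
\[
|\gamma;v\rangle=\bigotimes_{i=1}^N\phi\big(x_{i-1}+\eps_i(v-z_i)\big),\qquad
\langle\gamma;w|=\bigotimes_{i=1}^N\frac{\eps_i\,\omega\big(\,\cdot\,,\phi(x_{i-1}-\eps_i(w-z_i))\big)}{\theta(x_{i-1})} .
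\]
The path is \emph{closed}, with \emph{winding number} $m\in\ZZ$, if $\sum\eps_i=2m\ell$. Then $x_N=x_0+2mp$, so $\phi(x_N)=\phi(x_0)$. Let $\mathcal C_m(x)$ be the set of such paths with $x_0\in x+2\eta\ZZ$, taken modulo translation by $2p$. It has $\ell\binom N{N/2+m\ell}$ elements. Our main objects are the operators
\[
E_m(v,w;x)=\sum_{\gamma\in\mathcal C_m(x)}|\gamma;v\rangle\langle\gamma;w|,\qquad E_m(v;x)=E_m(v,v;x).
\]
Let $\Pi_\eps(x,v)$ be the projector onto $\phi(x+\eps v)$ along $\phi(x-\eps v)$. By \eqref{eq:B},
\begin{equation}\label{eq:proj}
|\gamma;v\rangle\langle\gamma;v|=\Delta(v)\bigotimes_i\Pi_{\eps_i}(x_{i-1},v-z_i).
\end{equation}

The $E_m$ arise from traces of difference operators. On $\CC^2$-valued functions of $x$, define
\[
(L(v,w)f)(x)=\frac1{\theta(x)}\sum_{\eps=\pm1}\eps\,\phi(x+\eps v)\,\omega\big(f(x+\eps\eta),\phi(x-\eps w)\big).
\]
On $V$-valued functions, let $\LL(v,w)=L_1(v-z_1,w-z_1)\cdots L_N(v-z_N,w-z_N)$. Then $(\LL f)(x)$ is the sum of $|\gamma;v\rangle\langle\gamma;w|f(x_N)$ over all paths with $x_0=x$. As $N$ is even, $\LL$ acts on $V\otimes W(x,\kappa)$, where $W(x,\kappa)$ is the $\ell$-dimensional space of functions on $x+2\eta\ZZ$ with $f(y+2p)=\kappa f(y)$. We have
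\begin{equation}\label{eq:trace}
\tr_{W(x,\kappa)}\LL(v,w)=\sum_m\kappa^mE_m(v,w;x).
\end{equation}

\begin{Lemma}\label{lem:sym}
The operator $E_m(v;x)$ is $2\Lambda'$-periodic in $x$, and $E_m(v;-x)=E_{-m}(v;x)$. Shifting $x$ by $1$ or by $\tau$ conjugates it by $\sigma_3^{\otimes N}$ or $\sigma_1^{\otimes N}$, respectively. Moreover
\[
T(u)E_m(v;x+\eta)=E_m(v;x)T(u).
\]
\end{Lemma}

\begin{proof}
All but the last claim follow from \eqref{eq:phi} and \eqref{eq:proj}. Write $L(v)=L(v,v)$. In $L_1(v_1)L_2(v_2)$, the coefficients of the three shifts are $\theta(v_1)\theta(v_2)$ times the projectors that grade the basis $|\eps,\delta;v_1,v_2\rangle$ by $\eps+\delta$. By Lemma \ref{lem:VF}, $FR$ respects this grading, so
\[
R_{12}(v_2-v_1)L_1(v_1)L_2(v_2)=L_2(v_2)L_1(v_1)R_{12}(v_2-v_1).
\]
With $L_0=L(v-u)$ and $\LL=\LL(v,v)$, this gives $M(u)L_0\LL=\LL L_0M(u)$. Transposing in the factor $0$ yields
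\[
L_0^t\,M(u)^t\LL=\LL M(u)^t\,L_0^t .
\]
Here $L_0^t$ maps $\CC^2\otimes W(x+\eta,\kappa)$ to $\CC^2\otimes W(x,\kappa)$. It is invertible for generic $u$: if $L_0^tf=0$, then each $f(y)$ annihilates both vectors $\phi(y\pm(v-u-\eta))$. Now take the trace over $\CC^2\otimes W$ and use \eqref{eq:trace}.
\end{proof}

A single $E_m$ may have poles of high order in $x$. They largely cancel in the following two sums.

\begin{Lemma}\label{lem:poles}
The operator $G(v)=\sum_mE_m(v;x)$ is independent of $x$. The operator $\sum_m2mE_m(v;x)$ is a linear combination of $c_2(x),c_3(x),c_4(x)$, with coefficients independent of $x$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:sym} it suffices to show that, on the strip $|\operatorname{Im}x|<\operatorname{Im}\tau$, the first sum is holomorphic and the second has at most simple poles. Let $\mathcal O$ be the ring of even $2$-periodic holomorphic functions on the strip. Each $L(v,v)$ preserves $\CC^2\otimes\mathcal O$, since the sum in its definition is odd and $2$-periodic and so vanishes on $\ZZ$.

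Let $\mathcal O_0\subset\mathcal O$ be the subring of $2/\ell$-periodic functions. The two rings consist of the holomorphic functions of $\cos\pi x$ and of $\cos\pi\ell x$, and the latter is a polynomial of degree $\ell$ in the former. So $\mathcal O$ is free over $\mathcal O_0$, with basis $\cos^j\pi x$, $0\leq j<\ell$. This basis restricts to a basis of $W(x,1)$ for generic $x$. The operator $\LL(v,v)$ is $\mathcal O_0$-linear, so by \eqref{eq:trace} the entries of $G(v)$ are traces of matrices over $\mathcal O_0$. They are therefore holomorphic.

Let $\tilde L_i$ be $L_i$ with an extra factor $\eps$ in each term. Then $\sin(\pi\ell x)\tilde L_i$ preserves $\CC^2\otimes\mathcal O$, and $\sin\pi\ell x$ commutes with every $L_j$ up to sign. The same argument now applies to $\sin(\pi\ell x)\sum_iL_1\cdots\tilde L_i\cdots L_N$, whose trace is $\ell\sin(\pi\ell x)\sum_m2mE_m(v;x)$.
\end{proof}

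\begin{Lemma}\label{lem:overlap}
Let $\gamma\in\mathcal C_m(x)$ and $\gamma'\in\mathcal C_k(y)$. Put $\nu=(v-w)/2$ and $x^\pm=(x\pm y)/2$.
\begin{enumerate}
\item[(a)] The pairing $\langle\gamma';w|\gamma;v\rangle$ is divisible by $\vartheta(x^-+\nu)^{m-k}$ if $m>k$, and by $\vartheta(x^--\nu)^{k-m}$ if $m<k$.
\item[(b)] With $\alpha_\pm=\vartheta(x^\pm+\nu)/\vartheta(x^\pm+\eta-\nu)$, we have
\[
\langle\gamma';w|\gamma;v\rangle=\alpha_+^{m+k}\alpha_-^{m-k}\langle\gamma';v-\eta|\gamma;w+\eta\rangle .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\gamma'=(y_i)$ have steps $\delta_i$, and put $x_i^\pm=(x_i\pm y_i)/2$. At step $i$ exactly one of the two walks $(x_i^\pm)$ moves, and it moves by $\eps_i\eta$. By \eqref{eq:B}, the $i$th factor of the pairing is
\[
\frac{\delta_i}{\theta(y_{i-1})}\;\theta(x_{i-1}^\pm+\eps_i\nu)\;\theta\Big(x_{i-1}^\mp+\eps_i\big(\tfrac{v+w}2-z_i\big)\Big),
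\]
where $\pm$ labels the walk that moves. Modulo $p$, this walk runs on the cycle $x^\pm+\eta\ZZ$ of length $\ell$. It crosses each edge $m\pm k$ more times upwards than downwards. One upward crossing of every edge contributes $\vartheta(x^\pm+\nu)$ up to a constant, and one downward crossing of every edge contributes $\vartheta(x^\pm-\nu)$. This proves (a).

The substitution $(v,w)\mapsto(w+\eta,v-\eta)$ fixes $v+w$ and sends $\nu$ to $\eta-\nu$. The ratio of the old factor to the new one is $\theta(s+\nu)/\theta(s+\eta-\nu)$ for a step from $s$ to $s+\eta$, and its inverse for the reverse step. Taking the product gives (b).
\end{proof}

The last lemma of this section relates the $E_m$ to the spectrum. Define the fused transfer matrices by $T_{-1}(w)=0$, $T_0(w)=\Delta(w)$ and
\begin{equation}\label{eq:fusion}
T(v-\eta)T_k(w)=\Delta(v)T_{k+1}(w)+\Delta(v-\eta)T_{k-1}(w),\qquad v=w-k\eta .
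\end{equation}
If $T$ is replaced by a function $t$ and $Q$ solves \eqref{eq:TQ}, then induction shows that the solution of this recursion is
\[
t_k(w)=Q(w+\eta)Q(w-k\eta)\sum_{j=0}^k\frac{\Delta(w-j\eta)}{Q(w-j\eta)Q(w-j\eta+\eta)} .
\]
In particular
\begin{equation}\label{eq:tP}
t_{\ell-1}(w)=Q(w+\eta-p)\,P(w)\,Q(w+\eta).
\end{equation}
The same holds when $t$ and $Q$ take values in a commutative matrix algebra and $Q$ is generically invertible.

\begin{Lemma}\label{lem:TQ}
For every closed path $\gamma$,
\begin{equation}\label{eq:TQpath}
T(v-\eta)|\gamma;v\rangle=\Delta(v)|\gamma;v-\eta\rangle+\Delta(v-\eta)|\gamma;v+\eta\rangle .
\end{equation}
Furthermore $T_{\ell-1}(w)=\sum_mE_m(w+\eta-p,w;x)$.
\end{Lemma}

\begin{proof}
Lemma \ref{lem:VF} gives, for all $b\in\CC^2$,
\begin{align*}
R(u)\big(\phi(x)\otimes\phi(x+\eps(u+\eta))\big)&=\theta(u+\eta)\,\phi(x+\eps\eta)\otimes\phi(x+\eps u),\\
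\big(\omega(\phi(x+\eps\eta),\cdot)\otimes1\big)R(u)\big(b\otimes\phi(x+\eps(u+\eta))\big)&=\theta(u)\,\omega(\phi(x),b)\,\phi(x+\eps(u+2\eta)).
\end{align*}
The first identity is the first line of that lemma with $v_1=0$. For the second, use its second line with $(x,\eps)$ replaced by $(x+\eps(2\eta-v_1),-\eps)$, and let $v_1$ vary.

Iterate these identities along an arbitrary path. Let $M^\sharp$ be the $\omega$-adjoint of $M(v-\eta)$ in the factor $0$, so that $\tr_0M^\sharp=T(v-\eta)$. The result is
\begin{equation}\label{eq:triang}
\begin{aligned}
M^\sharp\big(\phi(x_N)\otimes|\gamma;v\rangle\big)&=\Delta(v-\eta)\,\phi(x_0)\otimes|\gamma;v+\eta\rangle,\\
\big(\omega(\phi(x_0),\cdot)\otimes1\big)M^\sharp\big(b\otimes|\gamma;v\rangle\big)&=\Delta(v)\,\omega(\phi(x_N),b)\,|\gamma;v-\eta\rangle .
\end{aligned}
\end{equation}
If $\phi(x_N)=\phi(x_0)$, taking the trace gives \eqref{eq:TQpath}.

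Let $\Theta_k$ be the space of homogeneous polynomials of degree $k$ in the components of $\phi(x)$. These are the even entire functions with $f(x+2)=f(x)$ and $f(x+2\tau)=e^{-2\pi ik(x+\tau)}f(x)$. When $v=w-k\eta$, the operator $L(v,w)$ preserves evenness and these multipliers. Such functions cannot have simple poles in $\Lambda$, so $\LL(v,w)$ acts on $V\otimes\Theta_k$. Consider the exact sequence
\[
0\longrightarrow\Theta_{k-1}\xrightarrow{\ \phi\ }\CC^2\otimes\Theta_k\xrightarrow{\ \omega(\phi,\cdot)\ }\Theta_{k+1}\longrightarrow0,
\]
tensored with $V$. By \eqref{eq:triang}, $M^\sharp\LL(v,w)$ acts on the subspace as $\Delta(v-\eta)\LL(v+\eta,w)$ and on the quotient as $\Delta(v)\LL(v-\eta,w)$. Hence the operators $\tr_{\Theta_k}\LL(w-k\eta,w)$ satisfy \eqref{eq:fusion}. For $k=0$ this trace is $\Delta(w)$, so it equals $T_k(w)$ for all $k$.

For generic $x$ the $\ell$ lines $\CC\phi(x+2j\eta)$ are distinct, so restriction $\Theta_{\ell-1}\to W(x,1)$ is an isomorphism. The second claim follows from \eqref{eq:trace}.
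\end{proof}

\section{Construction of the representation}

\subsection{The generators}

\begin{Definition}\label{def:regular}
The chain is \emph{regular} if $\det G(v)$ is not identically zero in $v$.
\end{Definition}

Assume $\det G(v)\neq0$. Lemma \ref{lem:overlap}(a) with $w=v$ gives
\begin{equation}\label{eq:order}
E_k(v;y)E_m(v;x)=O\big((x-y)^{|m-k|}\big).
\end{equation}
Setting $y=x$, we see that $G(v)$ commutes with every $E_m(v;x)$, and that the operators $\pi_m(v,x)=G(v)^{-1}E_m(v;x)$ are orthogonal idempotents with sum $1$. The counterpart of $H_{v,x}$ on the chain is
\[
\HH(v,x)=\sum_m2m\,\pi_m(v,x).
\]

\begin{Proposition}\label{prop:rho}
There is a unique representation $\rho$ of $\A_v$ on $V$ with
\begin{equation}\label{eq:rho}
\rho(H_{v,x})=\HH(v,x)=G(v)^{-1}\sum_m2m\sum_{\gamma\in\mathcal C_m(x)}|\gamma;v\rangle\langle\gamma;v|\qquad(x\notin\Lambda').
\end{equation}
It satisfies \eqref{eq:comm}. The relation \eqref{eq:comm} also holds with the pair $(T(u),\sigma_3^p)$ replaced by $(\sigma_3^{\otimes N},\sigma_3^\ell)$ or by $(\sigma_1^{\otimes N},\sigma_1)$.
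\end{Proposition}

\begin{proof}
By Lemma \ref{lem:poles}, $\HH(v,x)=\sum c_k(x)X_k$ with $X_k$ independent of $x$. Differentiating $\HH\pi_m=2m\pi_m$ in $x$ gives
\[
\pi_k\HH'\pi_m=2(m-k)\,\pi_k\pi_m' .
\]
This is zero for $k=m$, and by \eqref{eq:order} also for $|m-k|\geq2$. So $\HH'$ lies in the sum of the eigenspaces $\pm2$ of $\operatorname{ad}\HH$, which is the relation \eqref{eq:rel}. Lemma \ref{lem:pres} provides $\rho$.

Shifting $x$ by $\eta$, $1$ or $\tau$ conjugates $H_{v,x}$ by $\sigma_3^p$, $\sigma_3^\ell$ or $\sigma_1$. Hence the remaining claims hold on generators, by Lemma \ref{lem:sym}.
\end{proof}

The choice of the puncture $v$ is immaterial.

\begin{Proposition}\label{prop:indep}
If $\det G(w)\neq0$ and $w$ is not in the support of $\rho$, then $\rho(H_{w,y})=\HH(w,y)$ for all $y\notin\Lambda'$.
\end{Proposition}

\begin{proof}
Take $y$ generic and define $x$ by $x+v=y+w$. Lemma \ref{lem:overlap}(a) gives
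\[
\pi_k(w,y)\pi_m(v,x)=\pi_k(v,x)\pi_m(w,y)=0\qquad(k<m).
\]
So $\HH(w,y)$ and $\HH(v,x)$ define the same descending filtration, whose $m$th term is the sum of the eigenspaces with eigenvalue at least $2m$.

The traceless matrix $Y=H_{w,y}-H_{v,x}$ kills $\xi(x+v-u)$, so $[H_{v,x},Y]=2Y$. Hence $\rho(H_{w,y})$ is conjugate to $\HH(v,x)$ by $\exp(-\rho(Y)/2)$, which preserves this filtration. Thus $\rho(H_{w,y})$ and $\HH(w,y)$ are diagonalisable and have the same descending filtration. Both are odd in $y$, so they also have the same ascending filtration. They are therefore equal.
\end{proof}

\subsection{Regularity of the homogeneous chain}

The next proposition completes the proof of Theorem \ref{thm:A}. It also shows that $\rho\neq0$ as soon as $N\geq2\ell$.

\begin{Proposition}\label{prop:regular}
The homogeneous chain is regular for $\tau$ outside a discrete set. For any chain, if $\det G(v)\neq0$ and $m\neq0$, then $\pi_m(v,x)$ has rank $\ell\binom N{N/2+m\ell}$.
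\end{Proposition}

\begin{proof}
We first reduce to $p=1$. By \eqref{eq:proj}, $E_m(v;x)/\Delta(v)$ involves $\phi$ only through the map $y\mapsto\CC\phi(y)$. This is the quotient map from $\CC/2\Lambda$ to $(\CC/2\Lambda)/\pm1\cong\mathbb P^1$, so up to a projective transformation it does not depend on the basis or scale of $\Lambda$. Replacing $\eta$ by $\eta+\tau$ conjugates the projectors at the even sites by $\sigma_1$. Now $\eta+\tau=(p+\ell\tau)/\ell$, and $p+\ell\tau$ is primitive in $\Lambda$. Rescaling this vector to $1$ gives $\eta=1/\ell$, and changes $\tau$ by a fixed modular transformation.

So let $p=1$. Take $z=0$, $v=1/2$, $x=1/(2\ell)$ and $\tau=i\beta$ with $\beta\to0^+$. By Poisson summation,
\[
\phi(y)=(2\beta)^{-1/2}\sum_{k\in\ZZ}e^{-\pi(y-k)^2/(2\beta)}\,e_k,\qquad e_k=(1,(-1)^k)^T .
\]
So $\CC\phi(y)$ tends to $\CC e_k$, where $k$ is the integer nearest to $y$. All heights are odd multiples of $1/(2\ell)$. Each step of a path heads towards one of the two integers on either side of its starting height; label the step by the parity of that integer. Then $\Delta(v)^{-1}|\gamma;v\rangle\langle\gamma;v|$ tends to the coordinate projector onto $e_{k_1}\otimes\dots\otimes e_{k_N}$, where $\mathbf k=(k_1,\dots,k_N)\in\{0,1\}^N$ is the word of labels. A path is determined by $x_0$ and its word.

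Record each height by its distance to $2\ZZ$, an element of the ordered set $I=\{\frac1{2\ell},\frac3{2\ell},\dots,\frac{2\ell-1}{2\ell}\}$. This identifies $x+2\eta\ZZ$ modulo $2$ with $I$. The label $0$ moves every point of $I$ one place down, except that the lowest point stays. The label $1$ moves every point up, except that the highest stays. A word therefore defines a monotone map $f_{\mathbf k}:I\to I$, whose fixed points correspond to the closed paths with that word. A monotone self-map of a finite totally ordered set has a fixed point. Hence $G(v)/\Delta(v)$ tends to the invertible diagonal matrix with entries $\#\operatorname{Fix}f_{\mathbf k}$. So $\det G(1/2)$ is a nonzero holomorphic function of $\tau$, which proves the first claim.

Suppose that $f_{\mathbf k}$ has two fixed points. The distance between their trajectories never increases, and it decreases whenever one of them stays at an end of $I$. So neither ever stays. This means that neither path crosses an integer, and both have winding number $0$. A closed path with $m\neq0$ is thus the only closed path with its word, and $\tr\pi_m$ tends to $\#\mathcal C_m(x)$. Finally, the rank of the idempotent $\pi_m$ is constant on the connected set of all $(\tau,z,v,x)$ where it is defined.
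\end{proof}

\section{Classification of the multiplets}

\subsection{Composition factors}

Let the chain be regular. Put $\mathfrak l=\rho(\A_v)$, let $\mathfrak n$ be its radical, and decompose
\[
\operatorname{gr}V=\bigoplus_j\mathfrak n^jV/\mathfrak n^{j+1}V=\bigoplus_\lambda S_\lambda\otimes U_\lambda
\]
into isotypical components. We will construct a solution of Baxter's equation on each multiplicity space $U_\lambda$. Fix a generic $x$, and let $g(v,w;x)=\sum_mE_m(v,w;x)$. This operator is generically invertible, since $g(w,w;x)=G(w)$. For generic $v$ and $w$, Lemma \ref{lem:overlap}(a) gives
\begin{equation}\label{eq:gpi}
E_m(v,w;x)=\pi_m(v,x)\,g(v,w;x)=g(v,w;x)\,\pi_m(w,x).
\end{equation}

\begin{Lemma}\label{lem:normal}
The operators $E_m(v,w;x)$ act on $\operatorname{gr}V$ and preserve each $S_\lambda\otimes U_\lambda$.
\end{Lemma}

\begin{proof}
Let $v,w,y$ be generic. By Proposition \ref{prop:indep}, the operators $\HH(w,y)$ generate $\mathfrak l$ as $y$ varies. In particular $G(w)$ centralises $\mathfrak l$. Lemma \ref{lem:overlap}(b) gives
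\[
E_k(w;y)E_m(v,w+\eta;x)=\alpha_+^{m+k}\alpha_-^{m-k}E_k(w,v-\eta;y)E_m(w+\eta;x).
\]
Sum over $m$, use \eqref{eq:gpi}, and write $g=g(v,w+\eta;x)$. We obtain $\pi_k(w,y)\,g=g_1\,\pi_k(v-\eta,y)\,g_2$, where
\[
g_1=G(w)^{-1}g(w,v-\eta;y)\,(\alpha_+/\alpha_-)^{\HH(v-\eta,y)/2},\qquad g_2=G(w+\eta)\,(\alpha_+\alpha_-)^{\HH(w+\eta,x)/2}.
\]
Summing over $k$ shows that $g=g_1g_2$. Hence $g^{-1}\HH(w,y)g=g_2^{-1}\HH(v-\eta,y)g_2$. The right-hand side lies in $\mathfrak l$, because $g_2$ normalises $\mathfrak l$.

It follows that $g(v,w;x)$ normalises $\mathfrak l$, and hence $\mathfrak n$, whenever it is invertible. It induces a connected family of automorphisms of the semisimple algebra $\mathfrak l/\mathfrak n$, equal to the identity when $v=w$. These automorphisms are therefore inner, so $g$ preserves the isotypical components. The same holds for $E_m$ by \eqref{eq:gpi} and continuity.
\end{proof}

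A matrix $\sigma\in GL_2$ acts factorwise on each $S_\lambda$; we denote this action by $\hat\sigma$. By Proposition \ref{prop:rho} and Schur's lemma, on $S_\lambda\otimes U_\lambda$ we have
\begin{equation}\label{eq:schur}
T(u)=\hat\sigma_3^p\otimes\mathbf t(u),\qquad \sigma_3^{\otimes N}=\hat\sigma_3^\ell\otimes C_3,\qquad \sigma_1^{\otimes N}=\hat\sigma_1\otimes C_1
\end{equation}
for certain operators $\mathbf t(u),C_3,C_1$ on $U_\lambda$, with $C_3^2=C_1^2=1$.

\begin{Proposition}\label{prop:Q}
Suppose $U_\lambda\neq0$. Then $|\lambda|=\sum_a\lambda_a$ is even. For each joint eigenvalue $t$ of $\mathbf t$, equation \eqref{eq:TQ} has a solution $e^{\pi i\mu u}\prod_j\theta(u-u_j)$, with $\mu\in\ZZ$ and $(N-\ell|\lambda|)/2$ roots, for which \eqref{eq:P} is a nonzero multiple of $\prod_a\vartheta(u-a)^{\lambda_a}$.
\end{Proposition}

\begin{proof}
The largest eigenvalue of $H_{v,x}$ on $S_\lambda$ is $|\lambda|$. The eigenvalues of $\HH$ are even, so $|\lambda|=2m$ with $m\in\ZZ$. This eigenvalue is simple, with eigenvector $\psi(x+v)$ and eigencovector $\psi^*(x-v)$, where
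\[
\psi(s)=\bigotimes_a\xi(s-a)^{\otimes\lambda_a},\qquad \psi^*(s)=\bigotimes_a\omega\big(\cdot,\xi(s+a)\big)^{\otimes\lambda_a}.
\]
These never vanish, and by \eqref{eq:B}
\begin{equation}\label{eq:pair}
\psi^*(x-w)\,\psi(x+v)=\vartheta\big(x+\tfrac{v-w}2\big)^{2m}\prod_a\vartheta\big(\tfrac{v+w}2-a\big)^{\lambda_a}.
\end{equation}
By Lemma \ref{lem:normal} and \eqref{eq:gpi}, on $S_\lambda\otimes U_\lambda$ we can write
\begin{equation}\label{eq:q}
E_m(v,w;x)=\psi(x+v)\psi^*(x-w)\otimes q(v,w+\eta),
\end{equation}
where $q$ is entire and generically invertible.

\emph{Factorisation of $q$.} Lemma \ref{lem:overlap}(b) with $y=x$ and $k=m$ gives
\[
E_m(v',w;x)E_m(v,w';x)=\alpha_+^{2m}E_m(v',v-\eta;x)E_m(w+\eta,w';x).
\]
By \eqref{eq:pair}, $\alpha_+^{2m}$ is exactly the ratio of the pairings $\psi^*\psi$ that occur on the two sides. After renaming the variables we are left with
\begin{equation}\label{eq:qq}
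q(v',w)\,q(v,w')=q(v',v)\,q(w,w').
\end{equation}
The case $v'=v$ shows that $q_0=q(v_0,v_0)$ is invertible for generic $v_0$. Put $\mathbf Q(v)=q(v,v_0)q_0^{-1}$. The case $v'=w=w'=v_0$ gives $q(v_0,v)=q_0\mathbf Q(v)$. The cases $w=w'=v_0$ and $v'=w'=v_0$ then give
\[
q(v,w)=\mathbf Q(v)\,q_0\,\mathbf Q(w),\qquad \mathbf Q(v)\mathbf Q(w)=\mathbf Q(w)\mathbf Q(v).
\]

\emph{The function $P$.} We have $\psi(s\pm\eta)=\hat\sigma_3^p\psi(s)$. So \eqref{eq:TQpath}, \eqref{eq:schur} and \eqref{eq:q} show that $\mathbf t$ and $\mathbf Q$ satisfy \eqref{eq:TQ}. In particular $\mathbf t$ lies in the commutative algebra generated by the values of $\mathbf Q$. Let $\mathbf P$ be given by \eqref{eq:P}. By \eqref{eq:fusion} and \eqref{eq:tP},
\[
T_{\ell-1}(w)=\hat\sigma_3^{p(\ell-1)}\otimes\mathbf Q(w+\eta-p)\mathbf P(w)\mathbf Q(w+\eta).
\]
On the subspace $\psi(x+w)\otimes U_\lambda$ this operator agrees with $E_m(w+\eta-p,w;x)$, by Lemma \ref{lem:TQ} and \eqref{eq:gpi}. Compare with \eqref{eq:q} and cancel the two factors $\mathbf Q$. Using \eqref{eq:pair} we find
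\begin{equation}\label{eq:Pop}
\mathbf P(w)=\vartheta(x)^{2m}\prod_a\vartheta(w-a)^{\lambda_a}\;q_0 .
\end{equation}

\emph{Quasi-periodicity.} For $\gamma\in\mathcal C_m(x)$ we have
\[
\sum_i\eps_ix_{i-1}=\frac{x_N^2-x_0^2-N\eta^2}{2\eta}\equiv2m\ell x-\frac{N\eta}2\pmod2 .
\]
So \eqref{eq:phi} gives $|\gamma;v+1\rangle=\sigma_3^{\otimes N}|\gamma;v\rangle$ and $|\gamma;v+\tau\rangle=c\,e^{-\pi iNv}\sigma_1^{\otimes N}|\gamma;v\rangle$, with $c$ independent of $v$ and $\gamma$. Likewise $\psi(s+1)=\hat\sigma_3^\ell\psi(s)$ and $\psi(s+\tau)=c'e^{-\pi i\ell|\lambda|s}\hat\sigma_1\psi(s)$. Hence
\[
\mathbf Q(v+1)=C_3\mathbf Q(v),\qquad \mathbf Q(v+\tau)=c''e^{-\pi i(N-\ell|\lambda|)v}C_1\mathbf Q(v).
\]
Since $\mathbf Q(v_0)=1$, the operators $C_1$ and $C_3$ lie in the commutative algebra generated by $\mathbf Q$. Bring this algebra to triangular form. Each diagonal entry of $\mathbf Q$ is a nonzero entire function with the multipliers above, so it is a constant multiple of a product of the stated form. The diagonal of \eqref{eq:Pop} gives the claim about $P$.
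\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:schur}, $S_\lambda$ is a composition factor of $V_t$ exactly when $t$ or $-t$ is an eigenvalue of $\mathbf t$ on $U_\lambda$. Take the corresponding solution from Proposition \ref{prop:Q}. If it vanishes on $b+\Lambda'$, divide it by $\vartheta(u-b)$. This multiplies $t$ by $(-1)^p$, removes $\ell$ roots, and multiplies $P$ by $\pm\vartheta(u-b)^2$. After finitely many steps we reach a reduced solution $Q$, with
\[
P(u)=c\prod_a\vartheta(u-a)^{\lambda_a}\prod_b\vartheta(u-b)^2,\qquad c\neq0 .
\]

It remains to show that the zeros of $Q$ and $P$ depend only on $\pm t$. Let $\tilde Q$ be another reduced solution. Put $f=\tilde Q/Q$ if the two signs of $t$ agree, and $f=e^{\pi iu/\eta}\tilde Q/Q$ otherwise. In both cases $f$ is $2p$-periodic. By \eqref{eq:TQ}, the Wronskian
\[
D(u)=Q(u)Q(u+\eta)\big(f(u)-f(u+\eta)\big)/\Delta(u)
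\]
is $\eta$-periodic. Summing $f(u)-f(u+\eta)$ over $2\ell$ consecutive shifts gives $2DP=0$. So $D=0$ and $f$ is $\eta$-periodic. Its divisor is then $\Lambda'$-invariant, and it is zero because both solutions are reduced. The two functions \eqref{eq:P} differ by the nowhere vanishing factor $\pm(\tilde Q/Q)^2$.
\end{proof}

\subsection{The generic chain}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose $\tau$ such that the homogeneous chains of all even lengths up to $N$ are regular. Then the chains with generic $z$ are regular too. Call a pair $(z,t)$ \emph{good} if the chain is regular, $P$ has simple zeros, and $\dim V_t=2^n$. By Theorem \ref{thm:B}, $V_t$ is then irreducible. We prove by induction on $N$ that all pairs with generic $z$ are good. The case $N=0$ is trivial, with $t=2$, $Q=1$ and $P=\ell$.

The pairs $(z,t)$ form a finite branched analytic cover $\Sigma$ of $\CC^N$. By \eqref{eq:tP}, the eigenvalue of $T_{\ell-1}$ is
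\begin{equation}\label{eq:square}
t_{\ell-1}(w)=\pm Q(w+\eta)^2P(w).
\end{equation}
As $Q$ is reduced, $P$ has a multiple zero if and only if $t_{\ell-1}$ vanishes to second order on a whole coset of $\Lambda'$. This is a closed analytic condition, since $\CC/\Lambda'$ is compact. Also $\dim V_t$ is generically constant on each irreducible component of $\Sigma$. So on each component, either the generic pair is good or the generic pair is not. Let $\Sigma_0$ be the union of the components of the second kind, and suppose that $\Sigma_0\neq\emptyset$.

The set $\Sigma_0$ is invariant under permutations of the $z_i$, by the Yang--Baxter equation. It is also invariant under translation of a $z_i$ by $\Lambda$. Indeed, shifting $u$ by $1$ or $\tau$ conjugates $R(u)/\theta(u+\eta)$ by a Pauli matrix in the second factor, and multiplies it by $1$ or $e^{\pi i\eta}$. So $t(u)/\Delta(u+\eta)$ is multiplied by a $2\ell$th root of unity, $Q$ by an exponential, and $P$ by a constant. Put
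\[
k_i=t(z_i)/\Delta(z_i+\eta).
\]
The elementary symmetric functions of the values of $k_i^{2\ell}$ on the fibres of $\Sigma_0$ are meromorphic functions on $(\CC/\Lambda)^N$. Their poles can only lie on the divisors $z_j=z_i+\eta$.

\emph{Step 1: there are no poles.} By invariance it is enough to bound $k_1$ on $\Sigma_0$ near a generic point $z^0$ of the hyperplane $z_2=z_1+\eta$. We mark with a tilde the objects attached to the chain $(z_3,\dots,z_N)$. By \eqref{eq:qdet}, at $z^0$ the transfer matrix preserves $V^+=\operatorname{Sym}^2\CC^2\otimes\tilde V$, and acts on $V/V^+\cong\tilde V$ as
\[
\theta(u-z_1-\eta)\,\theta(u-z_1+\eta)\,\tilde T(u).
\]
The operator $T(z_1)$ is invertible on this quotient, since $z_1$ is generic. It kills $V^+$, because $R_{02}(-\eta)R_{01}(0)=\theta(\eta)^2F_{01}(F_{12}-1)$. Near $z^0$, restrict $T(z_1)$ to the spectral subspace of its small eigenvalues. This is a holomorphic family which vanishes on the hyperplane, where $\Delta(z_1+\eta)$ has a simple zero. So $k_1$ is bounded near every eigenvalue that occurs in $V^+$.

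Now let $t^0$ be an eigenvalue on the quotient, coming from $\tilde t$. By induction $\tilde t$ is good. Neither $t^0$ nor $-t^0$ occurs in $V^+$, so $\dim V_{t^0}=2^{\tilde n}$. The function $\theta(u-z_2)\tilde Q(u)$ is a reduced solution of \eqref{eq:TQ} for $\pm t^0$, and its function \eqref{eq:P} is $\tilde P$. Thus \eqref{eq:square} holds at $(z^0,t^0)$.

Consider a regular pair $(z,t)$ close to $(z^0,t^0)$. Its function $P$ has simple zeros, because the opposite condition on $t_{\ell-1}$ is closed. Each zero of $\tilde P$ is a zero of $t^0_{\ell-1}$ of odd order. So $t_{\ell-1}$ has a zero of odd order nearby, and this must be a zero of $P$. Hence $n\geq\tilde n$. Theorem \ref{thm:B} and semicontinuity give
\[
2^n\leq\dim V_t\leq\dim V_{t^0}=2^{\tilde n}.
\]
So $(z,t)$ is good, and $(z^0,t^0)\notin\Sigma_0$. This completes Step 1.

\emph{Step 2: almost all pairs in $\Sigma_0$ have $r=0$.} By Step 1 the symmetric functions are constant, so each $k_i$ takes finitely many values on $\Sigma_0$. Equation \eqref{eq:TQ} at $u=z_i+\eta$ reads $Q(z_i)=\pm k_iQ(z_i+\eta)$. If $r>0$, the function $Q(u)\mp k_iQ(u+\eta)$ is not identically zero, because $Q$ is reduced. So $Q$ confines each $z_i$ to a discrete set. But $Q$ depends only on an integer and on $r\leq N/2$ roots. These points $z$ therefore form a null set in $\CC^N$.

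\emph{Step 3: almost all pairs with $r=0$ are good.} Here $Q=e^{\pi i\mu u}$, and $n=N/\ell$ is even. One can choose $z$ so that $\Delta$ is a multiple of $e^{2\pi i\mu u}\prod_{j=1}^n\vartheta(u-b_j)$, with the $b_j$ distinct modulo $\Lambda'$. Then \eqref{eq:P} has the simple zeros $b_j$. So it has simple zeros for generic $z$, and each composition factor of $V_t$ then contains the eigenvalue $n$ of $\HH(v,x)$.

The corresponding eigenspace of $V$ is spanned by the vectors of the paths with all $\eps_i=1$. These are $\Psi(x+v+2j\eta)$, $j\in\ZZ/\ell$, where $\Psi(s)=\bigotimes_i\phi(s-z_i)$. By \eqref{eq:TQpath},
\[
T(u)\Psi(s)=\Delta(u+\eta)\Psi(s-\eta)+\Delta(u)\Psi(s+\eta).
\]
A discrete Fourier transform shows that the joint eigenvalues of $T(u)T(u')$ on this space are $t_\zeta(u)t_\zeta(u')$. Here $t_\zeta(u)=\zeta^{-1}\Delta(u+\eta)+\zeta\Delta(u)$, and $\zeta$ runs over the $2\ell$th roots of unity up to sign. These $\ell$ eigenvalues are distinct for generic $z$. So $V_t$ has a single composition factor.

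Steps 2 and 3 contradict $\Sigma_0\neq\emptyset$, and the induction is complete.

To count the multiplets, compute the trace of $\kappa^{\HH/2}$ in two ways. With $y=\kappa+2+\kappa^{-1}$, Proposition \ref{prop:regular} gives
\[
\sum_{k\geq0}d_ky^k=\operatorname{rank}\pi_0+\ell\sum_{m\geq1}\binom N{N/2+m\ell}(\kappa^m+\kappa^{-m}).
\]
The formula for $d_k$ follows from the Chebyshev expansion $\kappa^m+\kappa^{-m}=\sum_{k=0}^m(-1)^{m-k}\frac{2m}{m+k}\binom{m+k}{2k}y^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $z$ near $0$ the operator $T(0)$ is invertible, and $T(0)^{-1}T'(0)$ has a single eigenvalue on each multiplet. So its characteristic polynomial has the stated form for a dense set of $(\tau,z)$. The monic polynomials of this form are a closed set, and we may pass to the limit.
\end{proof}

\section{Discussion}

By Theorem \ref{thm:C} and Burnside's theorem, every operator on a generic chain that commutes with the products $T(u)T(u')$ lies in the algebra generated by these products and $\rho(\A_v)$. In this sense there is no further symmetry. By \eqref{eq:schur}, $T(u)$ acts on a multiplet of such a chain as $\pm t(u)(\sigma_3^p)^{\otimes n}$. For even $p$ this is one eigenvalue of multiplicity $2^n$. For odd $p$ and $n>0$, each of $\pm t$ has multiplicity $2^{n-1}$. This is the pattern reported in \cite[Section III]{FM06}.

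The Onsager algebra also appears. We have $(\operatorname{ad}H_{v,x})^3=4\operatorname{ad}H_{v,x}$ pointwise. By Proposition \ref{prop:indep}, any two of the charges $\HH(v,x)$ and $\HH(w,y)$ therefore satisfy the Dolan--Grady relations. This is an XYZ analogue of the Onsager symmetry proposed for the XXZ chain in \cite{Miao}.

Three questions are left open. We have not determined whether the homogeneous chain has any non-regular moduli; at such a modulus Corollary \ref{cor} holds, but \eqref{eq:rho} is not defined. Theorems \ref{thm:A} and \ref{thm:B} apply to the regular homogeneous chain, but we have not excluded that multiplets merge at $z=0$, or that $P$ has multiple zeros there. Finally, we have not treated chains of odd length, where eigenvalues with $P=0$ have been observed \cite{FM04}.

\begin{thebibliography}{99}

\bibitem{Bax72} R.~J. Baxter, Partition function of the eight-vertex lattice model, \emph{Ann. Physics} 70 (1972), 193--228.

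\bibitem{Bax73} R.~J. Baxter, Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain I--III, \emph{Ann. Physics} 76 (1973), 1--71.

\bibitem{BS} V.~V. Bazhanov and Yu.~G. Stroganov, Chiral Potts model as a descendant of the six-vertex model, \emph{J. Stat. Phys.} 59 (1990), 799--817.

\bibitem{Deg02} T. Deguchi, Construction of some missing eigenvectors of the XYZ spin chain at the discrete coupling constants and the exponentially large spectral degeneracy of the transfer matrix, \emph{J. Phys. A} 35 (2002), 879--895.

\bibitem{Deg07} T. Deguchi, Regular XXZ Bethe states at roots of unity as highest weight vectors of the $sl_2$ loop algebra, arXiv:cond-mat/0503564.

\bibitem{DFM} T. Deguchi, K. Fabricius and B.~M. McCoy, The $sl_2$ loop algebra symmetry of the six-vertex model at roots of unity, \emph{J. Stat. Phys.} 102 (2001), 701--736.

\bibitem{FM03} K. Fabricius and B.~M. McCoy, New developments in the eight vertex model, \emph{J. Stat. Phys.} 111 (2003), 323--337.

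\bibitem{FM04} K. Fabricius and B.~M. McCoy, Root of unity symmetries in the 8 and 6 vertex models, arXiv:cond-mat/0411419.

\bibitem{FM06} K. Fabricius and B.~M. McCoy, An elliptic current operator for the eight-vertex model, arXiv:cond-mat/0606190.

\bibitem{GL} H. Garland and J. Lepowsky, Lie algebra homology and the Macdonald--Kac formulas, \emph{Invent. Math.} 34 (1976), 37--76.

\bibitem{Has} K. Hasegawa, Ruijsenaars' commuting difference operators as commuting transfer matrices, \emph{Comm. Math. Phys.} 187 (1997), 289--325.

\bibitem{HGP} Y. Hu, F. Gerken and T. Posske, Hidden twisted sectors and exponential degeneracy in root-of-unity XXZ Heisenberg chains, arXiv:2602.15098.

\bibitem{KLO} V. Knibbeler, S. Lombardo and C. Oelen, A classification of automorphic Lie algebras on complex tori, arXiv preprint, May 2024.

\bibitem{Kor} C. Korff, Auxiliary matrices for the six-vertex model at $q^N=1$ and a geometric interpretation of its symmetries, \emph{J. Phys. A} 36 (2003), 5229--5266.

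\bibitem{KRS} P.~P. Kulish, N.~Yu. Reshetikhin and E.~K. Sklyanin, Yang--Baxter equation and representation theory I, \emph{Lett. Math. Phys.} 5 (1981), 393--403.

\bibitem{LO} S. Lombardo and C. Oelen, Normal forms of elliptic automorphic Lie algebras and Landau--Lifshitz type of equations, arXiv:2412.20482.

\bibitem{Miao} Y. Miao, Conjectures on hidden Onsager algebra symmetries in interacting quantum lattice models, arXiv:2103.14569.

\bibitem{RM} G.~H.~M. Roelofs and R. Martini, Prolongation structure of the Landau--Lifshitz equation, \emph{J. Math. Phys.} 34 (1993), 2394--2399.

\bibitem{Skl} E.~K. Sklyanin, Some algebraic structures connected with the Yang--Baxter equation. Representations of quantum algebras, \emph{Funct. Anal. Appl.} 17 (1983), 273--284.

\bibitem{VMY} E. Vernier, Y. Miao and M. Yamazaki, Lattice non-invertible symmetry from non-commuting transfer matrices, arXiv:2606.25660.

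\bibitem{VOF} E. Vernier, E. O'Brien and P. Fendley, Onsager symmetries in $U(1)$-invariant clock models, \emph{J. Stat. Mech.} (2019), 043107.

\end{thebibliography}
\end{document}
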